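\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{pro}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}{\bf Corollary}[thm]
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{\bf Definition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ep}{\varepsilon}

\begin{document}
\setcounter{section}{-1}

\title[Lefschetz properties of Veronese embeddings]{Lefschetz properties of Veronese embeddings of arithmetically Cohen-Macaulay varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $R$ is a Cohen-Macaulay standard graded domain of dimension $d$ over an algebraically closed field of any characteristic. We give an explicit constant $c_d$ such that the Veronese subring $R^{(r)}$ has the strong Lefschetz property for all $r \ge c_d(\reg R+1)$. Kubitzke and Murai had obtained the weak Lefschetz property in characteristic 0 for even $d$ and $r \gg 0$. We also show that $d+1$ general forms of degree $r$ in $R$ have the Hilbert series predicted by Fr\"oberg's formula. Both statements fail, for every $r \ge 2$, on a reduced surface with two components.
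\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a Cohen-Macaulay standard graded $k$-algebra of dimension $d$, and $X = \Proj R$. The Veronese subring $R^{(r)} = \oplus_{i \ge 0} R_{ir}$ is the coordinate ring of the $r$-uple embedding of $X$. A linear system of parameters of $R^{(r)}$ is a regular sequence $f_1, \ldots, f_d \in R_r$, and the corresponding Artinian reduction is $\oplus_{i \ge 0} A_{ir}$, where $A = R/(f_1, \ldots, f_d)$. One says that $R^{(r)}$ has the {\it strong Lefschetz property} if, for general $f_1, \ldots, f_d, \ell \in R_r$, all the multiplication maps
\begin{equation} \label{maps}
\ell^j : A_{ir} \longrightarrow A_{(i+j)r}
\end{equation}
have maximal rank. The {\it weak Lefschetz property} asks this only for $j = 1$. The starting point of the subject is Stanley's theorem \cite{s} on monomial complete intersections, which gives both properties when $R$ is a polynomial ring of characteristic 0. We refer to \cite{mn} for a survey, and to \cite{apps} for Lefschetz theorems on rings of lattice polytopes. For $r = 1$, even the weak property can fail for a complete intersection domain in positive characteristic \cite{pr}. Our concern is what happens for large $r$.

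Brenti and Welker \cite{bw} proved that the $h$-vector of $R^{(r)}$ is unimodal for $r \gg 0$, and Kubitzke and Welker \cite{kw} established further numerical properties of the kind that a Lefschetz element would imply. The maps (\ref{maps}) themselves were studied by Kubitzke and Murai \cite{km}, in characteristic 0. They showed that for $r \gg 0$ the ring $R^{(r)}$ is ``almost strong Lefschetz'', and that it has the weak Lefschetz property when $d$ is even. They also gave a nonreduced ring of dimension 3 for which their Artinian reduction fails the weak Lefschetz property for all $r \ge 3$ (\cite[Remark 2.3]{km}). The maps which remain undecided are the central ones, $\ell^{d-2i} : A_{ir} \rightarrow A_{(d-i)r}$, whose source and target have nearly the same dimension. Thus, for the coordinate ring of a variety, the weak Lefschetz property of $R^{(r)}$ was left open for odd $d$, and the strong one for both parities. We settle both questions, in every characteristic and with a bound that is linear in the regularity.

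\begin{thm}[Theorem \ref{SLP}]
There is a constant $c_d$, depending only on $d$, with the following property. If $R$ is a Cohen-Macaulay standard graded domain of dimension $d$, then $R^{(r)}$ has the strong Lefschetz property for all $r \ge c_d(\reg R+1)$.
\end{thm}

The word ``domain'' cannot be replaced by ``reduced ring'' (Remark \ref{necessary}). We deduce this theorem from a statement about all the degrees of $A$.

\begin{thm}[Theorem \ref{rank}]
Let $R$ and $r$ be as above, let $f_1, \ldots, f_d, \ell \in R_r$ be general, and put $A = R/(f_1, \ldots, f_d)$. Then $\ell^j : A_t \rightarrow A_{t+jr}$ has maximal rank for all $t \ge 0$ and $j \ge 1$.
\end{thm}

For $j = 1$, this says that the formula which Fr\"oberg \cite{f} conjectured for polynomial rings holds for $d+1$ general forms of large degree on any arithmetically Cohen-Macaulay variety (Corollary \ref{froberg}).

In the first section, we make the forms pass through a small set of base points $W \subseteq X$, and study those relations among them whose coefficients also vanish on $W$. We show that $W$ can be chosen so that all such relations are trivial up to a degree slightly beyond the central one (Proposition \ref{exist}). The proof is a degeneration in the spirit of the m\'ethode d'Horace \cite{ah}. Its limits are basic double links \cite{lr}, and it ends with points in uniform position \cite{h, bh}.

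In the second section, we remove the base points. Each of them contributes a perturbation of rank one, of arbitrary size, to the multiplication map. Since monodromy permutes the base points, either the kernel or the dual of the cokernel vanishes at all of them, and then the first section applies. The idea of reaching maximal rank through perturbations that pair a kernel with a cokernel appears, for face rings, in the work of Adiprasito \cite{a}.

The field $k$ is always algebraically closed. Its characteristic is arbitrary.

\section{Relations with base points}

We begin by fixing notation. Standard facts on canonical modules and regularity can be found in \cite{bhe} and \cite{e}. For $d \le 1$, a standard graded domain is $k$ or $k[x]$, and our theorems are trivial. So let $R$ be a Cohen-Macaulay standard graded domain of dimension $d = n+1 \ge 2$. Let $X_0$ be the nonsingular locus of $X = \Proj R$, let $D = \deg X$ and $a = \reg R$, and let $\omega$ be the canonical module of $R$. The Hilbert series of $R$ and $\omega$ are
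\begin{equation} \label{series}
H_R(q) = \frac{\sum_{i=1}^D q^{a_i}}{(1-q)^d}, \qquad H_\omega(q) = \frac{\sum_{i=1}^D q^{d-a_i}}{(1-q)^d}, \qquad 0 \le a_i \le a.
\end{equation}
The letter $M$ stands for either $R$ or $\omega$. It is a maximal Cohen-Macaulay module whose sheaf is invertible on $X_0$. To evaluate elements of $M$ at a point of $X_0$, we choose a representative of the point in the affine cone and a basis of the fibre of $M$ there.

A sequence of forms $F = (F_1, \ldots, F_n)$ of positive degrees is called {\it transversal} if it cuts out a reduced finite subscheme $Z = Z(F)$ of $X$. Then $Z \subseteq X_0$, the sequence is $M$-regular, and $M/(F)M$ has depth one. Hence evaluation embeds each graded piece of $M/(F)M$ in the space $k^Z$ of functions on $Z$. By Bertini's theorem, general forms are transversal, and so are products of general forms.

For a nonempty finite set $W \subseteq X$ with ideal $I_W \subseteq R$, let $\reg W$ be the least $m$ such that $R_{m-1} \rightarrow k^W$ is onto. Put $\reg \emptyset = 0$. This is the regularity of the ideal of $W$ in the ambient projective space, so $(I_W)_t$ generates the ideal sheaf of $W$ for all $t \ge \reg W$. If $W'$ and $W''$ are disjoint, then
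\begin{equation} \label{union}
\reg (W' \cup W'') \le \reg W' + \reg W''.
\end{equation}
Indeed, some form of degree $\reg W''$ vanishes on $W''$ and nowhere on $W'$. Its multiples by forms of degree $\reg W'-1$ give all functions supported on $W'$, and the same holds with the roles exchanged.

We need the uniform position principle of \cite{h} (see \cite{bh} for positive characteristic). We recall the proof in the form that we use.

\begin{lemma} \label{uniform}
Fix $\delta_1, \ldots, \delta_n \ge 3$, and let $T \subseteq \prod R_{\delta_i}$ be the open set of transversal sequences.
\begin{enumerate}
\item The finite \'etale cover $\tilde{T} \rightarrow T$ which parametrizes orderings of $Z(F)$ is irreducible.
\item Let $F \in T$ be general and $N = M/(F)M$. Then, for every $t$, a nonzero element of $N_t$ has fewer than $\dim N_t$ zeros on $Z(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
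{\bf (1)} We must show that the monodromy group is the full symmetric group. The triples $(F, w, w')$ with $w \ne w'$ in $X$ and $F(w) = F(w') = 0$ form a vector bundle over an irreducible base. So the group is 2-transitive, and it is enough to find a transposition.

Let $C$ be the curve cut out by general $F_1, \ldots, F_{n-1}$. Away from a finite set $S$, it is nonsingular and lies in $X_0$. Take $w \in C \setminus S$, and take $F_n$ general among the forms which vanish on the divisor $2w$ of $C$. Forms of degree at least 3 separate subschemes of length at most 4. Hence $F_n$ does not vanish on $3w$, at a point of $S$, or on $2w'$ for any other $w' \in C \setminus S$. Thus $F$ cuts out one double point and otherwise reduced points. The incidence variety $\{(F,w) \mid F(w) = 0\}$ is a vector bundle over $X$, so it is nonsingular at all these points. Over the henselization of $\prod R_{\delta_i}$ at $F$, it therefore splits into sections and one integral cover of degree 2. This cover is generically \'etale, and gives a transposition.

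{\bf (2)} The number $m = \dim N_t$ does not depend on $F \in T$. Evaluation of $N_t$ at the first $m$ points is bijective on a nonempty open subset of $\tilde{T}$. By (1), the complement of this subset does not dominate $T$. Only finitely many $t$ need to be considered, since $N_t = 0$ for $t \ll 0$ and $N_t = k^{Z(F)}$ for $t \gg 0$.
\end{proof}

We now choose the constants. Put
\begin{equation} \label{cd}
\kappa = 6d^2, \qquad \gamma = 2^{n+2}\, n!\, (6\kappa^n)^{n-1}, \qquad c_d = 3d^2\kappa^n\gamma.
\end{equation}
Fix $r \ge c_d(a+1)$, and let
\[ \sigma = a+d, \qquad \rho = \lfloor r/(3d) \rfloor, \qquad \mu = \lfloor \rho/\kappa^n \rfloor. \]
Then $\mu \ge \gamma d(a+1) \ge \gamma\sigma$ and $\mu < \rho \le 2\kappa^n\mu$. In particular,
\begin{equation} \label{size}
3n\rho + a \le r \le 6d\rho.
\end{equation}
Since $\mu-1-a \ge \mu/2$, we also get from (\ref{series}) that
\begin{equation} \label{room}
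\dim R_{\mu-1} \ge D\,\frac{(\mu/2)^n}{n!} \ge 4\sigma D (3\rho)^{n-1}.
\end{equation}
For the rest of this section, fix $j \ge 1$ and $\eta \in \{-2\sigma, 2\sigma\}$. Put
\[ e = jr, \qquad s = (\eta+2\sigma)D(3\rho)^{n-1}, \qquad \nu = \begin{cases} \mu & \mbox{if } \eta = 2\sigma, \\ 0 & \mbox{if } \eta = -2\sigma. \end{cases} \]
When $\eta = -2\sigma$, all the sets of base points constructed below will be empty.

\begin{mydef}
Suppose a homogeneous ideal $J$ defines a reduced finite subscheme $Z \subseteq X_0$. Let $W \subseteq Z$, and let $f, \ell \in I_W$ be forms with $\deg f \ge \rho$ and $\deg \ell = r$. A {\it marked relation} of degree $\tau$ on $N = M/JM$ is a pair $(u,v) \in N_{\tau-e} \oplus N_{\tau-\deg f}$ such that
\[ \ell^j u + fv = 0, \qquad u|_W = v|_W = 0. \]
It is {\it trivial} if $(u,v) = (fz, -\ell^j z)$ for some $z \in N$. When $J$ is generated by a transversal sequence $F$, we say that $(F; f, \ell; W)$ is a {\it good system} if, for both $M = R$ and $M = \omega$, every marked relation whose degree satisfies
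\begin{equation} \label{range}
2\tau \le \deg F_1 + \cdots + \deg F_n + \deg f + e + \eta
\end{equation}
is trivial.
\end{mydef}

The marked relations of degree $\tau$ are all trivial exactly when the complex
\begin{equation} \label{complex}
N_{\tau-e-\deg f} \longrightarrow N_{\tau-e} \oplus N_{\tau-\deg f} \longrightarrow N_\tau \oplus k^W \oplus k^W
\end{equation}
is exact in the middle, the second map being $(u,v) \mapsto (\ell^j u+fv, u|_W, v|_W)$. The middle term is nonzero for only finitely many $\tau$ satisfying (\ref{range}). So, for fixed $F$ and $W$, goodness is an open condition on $(f, \ell)$.

\begin{lemma} \label{basic}
\begin{enumerate}
\item A good system remains good if $f$ and $\ell$ are changed by elements of $(F)$, or if $\ell$ is changed by a multiple of $f$.
\item Let $J_\lambda$ be ideals generated by forms which depend regularly on a point $\lambda$ of a variety, and suppose that the Hilbert functions of $R/J_\lambda$ and $\omega/J_\lambda\omega$ are constant. Suppose $J_o, f, \ell, W$ are as in the definition, $\reg W \le \rho$, and all marked relations of degree at most $\tau_0$ are trivial. Then, for all $\lambda$ near $o$, the same is true of $J_\lambda$ and suitable $f_\lambda, \ell_\lambda, W_\lambda$, with $\deg f_\lambda = \deg f$ and $\reg W_\lambda \le \reg W$.
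\item Let $G$ be a sequence of $n-1$ forms, and let $f, g$ be forms of degrees at least $\rho$. If $(G, f; g, \ell; W)$ is good and $(G,g)$ is transversal, then $(G, g; f, \ell; W)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf (1)} The first change does not affect (\ref{complex}). The second replaces $\ell^j$ by $\ell^j + fh$ for some form $h$, and $(u,v) \mapsto (u, v+hu)$ matches the new marked relations with the old ones, preserving triviality.

{\bf (2)} The schemes defined by the $J_\lambda$ form a finite flat family, which is \'etale near $o$. On an \'etale neighbourhood of $o$, the points of $W$ extend to disjoint sections $W_\lambda \subseteq X_0$. By semicontinuity, $\reg W_\lambda \le \reg W$ near $o$. Hence the spaces $(I_{W_\lambda})_t$ form a vector bundle for each $t \ge \rho$, and $f, \ell$ extend to sections of these bundles. Now (\ref{complex}) is a complex of vector bundles, so it is exact in the middle near $o$. Finally, \'etale maps are open.

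{\bf (3)} Lift a marked relation on $M/(G,g)M$ to an equation $\ell^j u + fv + gv' = 0$ in $M/(G)M$. At $w \in W$, the curve cut out by $G$ is nonsingular with local parameter $g$, and $\ell^j u + fv$ vanishes to order at least 2. Thus $v'(w) = 0$, and $(u,v')$ is a marked relation on $M/(G,f)M$. By hypothesis, $u = gz + fz'$ and $v' = -\ell^j z + fz''$ in $M/(G)M$. Since $f$ is regular on this module, $v = -\ell^j z' - gz''$. So $(u,v)$ is trivial modulo $g$.
\end{proof}

Good systems are easy to find when the forms $F_i$ have small degrees, because $\ell$ can then take arbitrary values on $Z(F)$.

\begin{lemma} \label{small}
Let $F_1, \ldots, F_n$ be general forms with degrees in $[\rho, 3\rho)$, and $\Gamma = Z(F)$. Then $|\Gamma| \ge s$, and every set $W$ of $s$ points of $\Gamma$ has $\reg W \le \nu$. Let $f$ be a form of degree at least $\rho$ whose zero set in $\Gamma$ is $W$. Then, for general $\ell \in (I_W)_r$, all marked relations satisfying (\ref{range}) are zero.
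\end{lemma}

\begin{proof}
Since $\mu-1 < \rho$, we have $(R/(F))_{\mu-1} = R_{\mu-1}$, and this space has dimension at least $s$ by (\ref{room}). The first assertion now follows from Lemma \ref{uniform}(2).

Let $N = M/(F)M$, $\delta_i = \deg F_i$ and $\delta = \sum \delta_i$. Let $\beta(t)$ be the number of lattice points in $\prod [0, \delta_i-1]$ whose coordinates have sum at most $t$. Then
\[ \beta(t) + \beta(\delta-d-t) = \delta_1 \cdots \delta_n, \qquad 0 \le \beta(t)-\beta(t-1) \le (3\rho)^{n-1}. \]
By (\ref{series}), $\dim N_t = \sum_{i=1}^D \beta(t-m_i)$, where $m_i = a_i$ if $M = R$ and $m_i = d-a_i$ if $M = \omega$. In both cases $d-2m_i \le 2\sigma$. Taking $M = R$ and using (\ref{size}), we see that $R_r \rightarrow k^\Gamma$ is onto.

Suppose $\tau$ satisfies (\ref{range}), and put $t = \tau-e$ and $t' = \tau-\deg f$. Then $t+t' \le \delta+\eta$, so $t'-m_i$ exceeds $\delta-d-(t-m_i)$ by at most $\eta+2\sigma$. Therefore,
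\begin{equation} \label{count}
\dim N_t + \dim N_{t'} \le |\Gamma| + s.
\end{equation}
It is enough to find one suitable $\ell$ for each $M$ and $\tau$. Choose $S \subseteq \Gamma \setminus W$ with $|S| = \max\{0, \dim N_{t'}-s\}$, and $\ell \in R_r$ whose zero set in $\Gamma$ is $W \cup S$. Let $(u,v)$ be a marked relation. Then $v$ vanishes on $W \cup S$, so $v = 0$ by Lemma \ref{uniform}(2). Hence $u$ vanishes on $\Gamma \setminus S$. By (\ref{count}), this set has at least $\dim N_t$ points, so $u = 0$.
\end{proof}

The next two lemmas build a good system out of smaller ones. In both, two of the forms acquire a common factor in the limit.

\begin{lemma} \label{split1}
Let $n \ge 2$, let $G$ be a sequence of $n-2$ forms, and let $x, y, b, p$ be forms with $\deg x, \deg b \ge \rho$ and $\deg p = \deg x + \deg b \le r$. Suppose
\[ (G, x, py; f', \ell'; W') \quad \mbox{and} \quad (G, y, b; f'', \ell''; W'') \]
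are good systems with $\deg f' = \deg f'' = r$ and $\reg W' + \reg W'' \le \rho$. Suppose also that $b$ has no zero on $Z' = Z(G,x,py)$, and $x$ has no zero on $Z'' = Z(G,y,b)$. Then, for general $\ep \in k$, there is a good system $(G, xy, xb+\ep p; f, \ell; W)$ with $\deg f = r$ and $\reg W \le \reg W' + \reg W''$.
\end{lemma}

\begin{proof}
The sets $Z'$ and $Z''$ are disjoint. Put $W_0 = W' \cup W''$. Since $r-\deg x \ge \rho$, we can add multiples of $x$ to $f'$ and $\ell'$ so that they vanish on $W''$. Similarly, we can add multiples of $b$ to $f''$ and $\ell''$ so that they vanish on $W'$. By Lemma \ref{basic}(1) and openness, a general pair $f, \ell \in (I_{W_0})_r$ makes both systems good.

Let $J_\ep = (G, xy, xb+\ep p, py)$. For $\ep \ne 0$, the last generator is redundant, because $y(xb+\ep p) - b(xy) = \ep py$. For $\ep = 0$, there is an exact sequence
\begin{equation} \label{link}
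0 \rightarrow \frac{M}{(G,y,b)M}(-\deg x) \stackrel{x}{\longrightarrow} \frac{M}{J_0M} \longrightarrow \frac{M}{(G,x,py)M} \rightarrow 0.
\end{equation}
Here the first map is injective since $J_0 \subseteq (G,y,b)$ and $x$ has no zero on $Z''$. So $J_0$ defines the reduced scheme $Z' \cup Z''$, and $J_\ep$ defines a finite scheme for $\ep$ near 0. The identity
\[ q_x(1-q_y)(1-q_b) + (1-q_x)(1-q_xq_yq_b) = (1-q_xq_y)(1-q_xq_b), \]
in which $q_h$ means $q^{\deg h}$, shows that the Hilbert function of $M/J_\ep M$ is constant near $\ep = 0$.

Consider a marked relation on $M/J_0M$, with respect to $W_0$, whose degree $\tau$ satisfies (\ref{range}) for the sequence $(G, xy, xb+\ep p)$. Then $\tau$ satisfies (\ref{range}) for $(G,x,py)$, and $\tau-\deg x$ satisfies it for $(G,y,b)$. The image of the relation in the right-hand module of (\ref{link}) is trivial. After subtracting a trivial relation, we may therefore assume that it is $(xu, xv)$, where $(u,v)$ is a relation on $M/(G,y,b)M$. As $x$ has no zero on $W''$, the relation $(u,v)$ is marked, hence trivial. The result follows from (\ref{union}) and Lemma \ref{basic}(2).
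\end{proof}

\begin{lemma} \label{split2}
Let $(G,x)$ be a sequence of $n$ general forms with degrees in $[\rho, 3\rho)$, and let $y$ be a form such that $(G,xy)$ is transversal. Suppose $(G, y; b, \ell''; W'')$ is a good system with $\deg x + \deg b \le r$ and $\reg W'' + \nu \le \rho$. Then there is a good system $(G, xy; f, \ell; W)$ with $\deg f = \deg x + \deg b$ and $\reg W \le \reg W'' + \nu$.
\end{lemma}

\begin{proof}
The set $Z = Z(G,xy)$ is the disjoint union of $\Gamma = Z(G,x)$ and $Z'' = Z(G,y)$. Choose a set $W'$ of $s$ points of $\Gamma$, and put $W = W' \cup W''$. By Lemma \ref{small} and (\ref{union}), $\reg W \le \reg W''+\nu \le \rho$. We may take $b$ general in its graded piece of $I_{W''}$, so that it has no zero on $\Gamma$. Choose $p$ of degree $\deg x + \deg b$ whose zero set in $Z$ is $W$. Lemma \ref{small} applies to $\Gamma$, $W'$ and the form $py$. Adding multiples of $x$ and of $b$ as in the previous proof, we see that a general $\ell \in (I_W)_r$ satisfies the conclusion of that lemma, and also makes $(G, y; b, \ell; W'')$ good.

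We claim that $f_\ep = xb + \ep p \in I_W$ works for general $\ep$. Let
\[ N = M/(G,xy)M, \qquad N' = M/(G,x)M, \qquad N'' = M/(G,y)M, \]
and regard their elements as functions on $Z$, $\Gamma$ and $Z''$. An element of $N$ vanishes on $\Gamma$ exactly when it lies in $xN$, and on $Z''$ exactly when it lies in $yN$. For $\ep \ne 0$, let $\theta_\ep$ be the function equal to $1$ on $Z''$ and to $\ep^{-1}$ on $\Gamma$. As $\ep$ tends to 0, the subspace $\theta_\ep N_t$ of $k^{Z''} \oplus k^\Gamma$ tends to $xN''_{t-\deg x} \oplus N'_t$. The function $\psi_\ep = \theta_\ep f_\ep$ equals $xb+\ep p$ on $Z''$ and $p$ on $\Gamma$, so it is defined at $\ep = 0$ as well. For $\ep \ne 0$, the complex (\ref{complex}) is exact in the middle if and only if the same is true of
\[ N_{\tau-e-\deg p} \longrightarrow \theta_\ep N_{\tau-e} \oplus N_{\tau-\deg p} \longrightarrow k^Z \oplus k^W \oplus k^W, \]
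with the maps $z \mapsto (\psi_\ep z, -\ell^j z)$ and $(u,v) \mapsto (\ell^j u + \psi_\ep v, u|_W, v|_W)$. This extends to a complex of vector bundles at $\ep = 0$, and it suffices to check exactness there.

Suppose $\tau$ satisfies (\ref{range}), and $(u,v)$ is in the kernel at $\ep = 0$. Write $u = (xu'', u')$. On $Z''$ we have $\ell^j u'' + bv = 0$. This is a marked relation of degree $\tau-\deg x$ on $N''$, so it is trivial. After subtracting an element of the image, we may assume that $u'' = 0$ and $v|_{Z''} = 0$. Then $v = yv'$, and on $\Gamma$ we have $\ell^j u' + pyv' = 0$. Since $y$ has no zero on $\Gamma$, this is a marked relation of degree $\tau$ on $N'$. By Lemma \ref{small}, $u' = 0$ and $v'|_\Gamma = 0$. Hence $(u,v) = 0$.
\end{proof}

We can now prove the main result of this section.

\begin{pro} \label{exist}
For general $F_1, \ldots, F_n \in R_r$, there is a good system $(F; f, \ell; W)$ with $\deg f = r$ and $\reg W \le \kappa^n\nu \le \rho$.
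\end{pro}

\begin{proof}
We treat a larger class of sequences by induction. A {\it type of level $i$}, where $0 \le i \le n-1$, prescribes the following shape for $d$ forms $F_1, \ldots, F_d$, together with all the degrees involved:
\begin{itemize}
\item $F_1, \ldots, F_i$ have degrees in $[\rho, 3\rho)$;
\item $F_{i+1} = y_1 \cdots y_m$, where $1 \le m \le 6d(i+1)$ and the factors have degrees in $[\rho, 2\rho)$;
\item $F_{i+2}$ has degree $r'$, where $\rho \le r' \le r$;
\item $F_{i+3}, \ldots, F_d$ have degree $r$.
\end{itemize}
Note that $m \le \kappa$. By (\ref{size}), every integer between $\rho$ and $r$ is a sum of at most $6d$ integers in $[\rho, 2\rho)$.

We claim that for general $F_1, \ldots, F_n$ of a given type, there is a good system $(F_1, \ldots, F_n; F_d, \ell; W)$ such that $F_d$ has the prescribed degree and
\[ \reg W \le m\kappa^{n-1-i}\nu. \]
By Lemma \ref{basic}(2), it is enough to find one such system for each type. We use descending induction on $i$ and, for fixed $i$, induction on $m$. When $m \ge 2$, we write $x = y_1$ and $y = y_2 \cdots y_m$.

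Suppose first that $i = n-1$, so that $\deg F_d = r'$. Let $G = (F_1, \ldots, F_{n-1})$.

If $m = 1$, choose a set $W$ of $s$ points of $Z(G,y_1)$ and a general $F_d \in (I_W)_{r'}$, and apply Lemma \ref{small}.

If $r' < 3\rho$, choose $G$ and $F_d$ general, and a set $W$ of $s$ points of $\Gamma = Z(G,F_d)$. Take $y_1$ general in its graded piece of $I_W$, and the other factors of $F_n$ general. Since $\reg W < \rho$, the forms of degree $\deg y_1$ in $I_W$ generate the ideal sheaf of $W$ and define an immersion of $X \setminus W$. So $(G,F_n)$ is transversal by Bertini's theorem, and the zero set of $F_n$ in $\Gamma$ is $W$. Lemma \ref{small} gives a good system $(G, F_d; F_n, \ell; W)$, and Lemma \ref{basic}(3) exchanges $F_d$ and $F_n$.

If $m \ge 2$ and $r' \ge 3\rho$, then $r'-\deg x \ge \rho$. By induction on $m$, there is a good system $(G, y; b, \ell''; W'')$ with $\deg b = r'-\deg x$ and $\reg W'' \le (m-1)\nu$. Now apply Lemma \ref{split2}.

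Suppose next that $i \le n-2$. By induction, every type of level $i+1$ has good systems with $\reg W \le \kappa^{n-1-i}\nu$.

If $m = 1$, specialize $F_{i+2}$ to a product of general forms with degrees in $[\rho, 2\rho)$. If $r' < 3\rho$, interchange $F_{i+1}$ and $F_{i+2}$. In either case we obtain a type of level $i+1$, and we are done.

If $m \ge 2$ and $r' \ge 3\rho$, let $G$ consist of $F_1, \ldots, F_n$ with $F_{i+1}$ and $F_{i+2}$ omitted. Let $b$ be a general form of degree $r'-\deg x$. Let $p$ be a form of degree $r'$ which is a product of general forms with degrees in $[\rho, 2\rho)$. After reordering, $(G,x,py)$ is general in a type of level $i+1$, and $(G,y,b)$ is general in a type of level $i$ with $m-1$ factors. Thus the hypotheses of Lemma \ref{split1} hold, with
\[ \reg W' + \reg W'' \le \kappa^{n-1-i}\nu + (m-1)\kappa^{n-1-i}\nu \le \rho. \]
That lemma gives a good system of the required type, with $F_{i+2} = xb+\ep p$. This proves the claim.

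Finally, take a type of level 0 in which all $d$ forms have degree $r$. Its members are special members of $(R_r)^n$, so the proposition follows from Lemma \ref{basic}(2).
\end{proof}

\section{Maximal rank and Lefschetz properties}

In this section, we pass from forms with base points to general forms. The notation is that of the previous section. Relations on $R$ will control the kernel of the multiplication map, and relations on $\omega$ its cokernel. The link between the two is the following standard form of duality. For a finite set $Z$, we give $k^Z$ the pairing $\sum_{z \in Z} u(z)v(z)$.

\begin{lemma} \label{dual}
Let $F$ be transversal, $Z = Z(F)$, $\delta = \sum \deg F_i$ and $B = R/(F)$. For suitable bases of the fibres of $\omega$ along $Z$, we have $(\omega/(F)\omega)_{\delta-t} = B_t^\perp$ in $k^Z$ for all $t$.
\end{lemma}

\begin{proof}
Let $Q = \oplus_{t \in \mathbb{Z}} H^0(Z, \mathcal{O}_Z(t))$, so that $Q_t = k^Z$. The pairing identifies the $R$-module $Q$ with its graded dual. We have $Q/B = H^1_{R_+}(B)$, and by local duality the graded dual of this module is $\omega_B = (\omega/(F)\omega)(\delta)$. This identifies $\omega_B$ with the submodule of $Q$ whose piece of degree $-t$ is $B_t^\perp$. The component of this inclusion at $z \in Z$ is $R$-linear and nonzero, so it is evaluation at $z$ up to a nonzero scalar.
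\end{proof}

\begin{thm} \label{rank}
Let $R$ be a Cohen-Macaulay standard graded domain of dimension $d$, and $r \ge c_d(\reg R+1)$. Let $f_1, \ldots, f_d, \ell \in R_r$ be general, and $A = R/(f_1, \ldots, f_d)$. Then $\ell^j : A_t \rightarrow A_{t+jr}$ has maximal rank for all $t \ge 0$ and $j \ge 1$.
\end{thm}

\begin{proof}
The Hilbert function of $A$ is the same for all systems of parameters in $R_r$, and maximal rank is an open condition. As $A$ is Artinian, it suffices to find suitable forms for each pair $(t,j)$ separately. Put $e = jr$, $\tau = t+e$ and $\xi = 2t+e-dr$. Take $\eta = 2\sigma$ if $|\xi| \le 2\sigma$, and $\eta = -2\sigma$ otherwise. For a good system in which all the forms have degree $r$, inequality (\ref{range}) gives the following.
\begin{enumerate}
\item[(a)] If $\xi \le \eta$, the marked relations of degree $\tau$ on $R/(F)$ are trivial.
\item[(b)] If $-\xi \le \eta$, the marked relations of degree $dr-t$ on $\omega/(F)\omega$ are trivial.
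\end{enumerate}
Proposition \ref{exist} provides such a system; let $m$ be its number of base points. If $\eta = 2\sigma$, both (a) and (b) apply. If $\eta = -2\sigma$, then $m = 0$ and one of them applies.

Fix a nonzero $x_0 \in R_1$, and normalize points outside its zero set by $x_0 = 1$. Let $Y$ be the variety of the following data:
\begin{itemize}
\item a transversal $F \in (R_r)^n$ such that $x_0$ has no zero on $Z = Z(F)$;
\item an ordering $w_1, w_2, \ldots$ of $Z$ such that $W = \{w_1, \ldots, w_m\}$ has $\reg W \le \rho$;
\item forms $f, \ell \in (I_W)_r$ such that $f$ has no zero on $Z \setminus W$ and $(F; f, \ell; W)$ is good;
\item arbitrary scalars $\lambda_1, \ldots, \lambda_m \in k$.
\end{itemize}
It is an open subset of a vector bundle over an open subset of the variety $\tilde{T}$ of Lemma \ref{uniform}. It is nonempty, since in Proposition \ref{exist} we may take $f$ general in $(I_W)_r$. Hence $Y$ is irreducible. The symmetric group on $m$ letters acts on $Y$ by permuting the pairs $(w_i, \lambda_i)$.

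For a point of $Y$, put $B = R/(F)$, and define $\varphi \in k^Z$ by
\[ \varphi = \ell^j/f \ \mbox{ on } Z \setminus W, \qquad \varphi(w_i) = \lambda_i \ \mbox{ for } i \le m. \]
Consider the bilinear form
\[ \Phi : B_t \times B_{\tau-r}^\perp \longrightarrow k, \qquad \Phi(u,v) = \sum_{z \in Z} \varphi(z)u(z)v(z). \]
Its left and right kernels are
\[ K = \{u \in B_t \mid \varphi u \in B_{\tau-r}\}, \qquad K' = \{v \in B_{\tau-r}^\perp \mid \varphi v \in B_t^\perp\}. \]
Let $Y^\circ \subseteq Y$ be the open set where the rank of $\Phi$ is largest. There $K$ and $K'$ are vector bundles. For $i \le m$, let $O_i$ (respectively $O_i'$) be the open subset of $Y^\circ$ where some element of $K$ (respectively $K'$) is nonzero at $w_i$.

The sets $O_i$ and $O_i'$ are disjoint. Indeed, changing $\lambda_i$ keeps us in $Y$, and adds to $\Phi$ a nonzero multiple of the form $u(w_i)v(w_i)$. At a point of $O_i \cap O_i'$, the two factors of this form are nonzero on the respective kernels of $\Phi$. So the rank would increase by one, which is impossible. Since $Y^\circ$ is irreducible, one of $O_i$ and $O_i'$ is empty. By symmetry, either all the $O_i$ are empty or all the $O_i'$ are empty. (When $m = 0$, both statements hold.) Thus, at a point of $Y^\circ$, we are in one of the following two cases.

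Suppose that $K$ vanishes on $W$ and (a) applies. For $u \in K$, the pair $(u, -\varphi u)$ is a marked relation of degree $\tau$ on $B$. Hence $K \subseteq fB_{t-r}$, and
\[ \rank \Phi \ge \dim B_t - \dim B_{t-r} = \dim A_t. \]

Suppose that $K'$ vanishes on $W$ and (b) applies. Let $N = \omega/(F)\omega$. By Lemma \ref{dual},
\[ B_{\tau-r}^\perp = N_{dr-t-e}, \qquad B_t^\perp = N_{dr-t-r}, \qquad B_\tau^\perp = N_{dr-t-e-r}. \]
For $v \in K'$, the pair $(v, -\varphi v)$ is therefore a marked relation of degree $dr-t$ on $N$. Hence $K' \subseteq fB_\tau^\perp$, and
\[ \rank \Phi \ge \dim B_{\tau-r}^\perp - \dim B_\tau^\perp = \dim A_\tau. \]

In both cases, $\rank \Phi \ge \min\{\dim A_t, \dim A_\tau\}$. It remains to remove the base points. Since $\reg W \le r$, there are $f', \ell' \in R_r$ with $f'(w_i) = 1$ and $\ell'(w_i)^j = \lambda_i$ for all $i \le m$. Put
\[ f_\ep = f + \ep^j f', \qquad \ell_\ep = \ell + \ep\ell'. \]
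For general $\ep$, the form $f_\ep$ has no zero on $Z$, so $(F, f_\ep)$ is a system of parameters. The function $\varphi_\ep = \ell_\ep^j/f_\ep$ on $Z$ extends regularly to $\ep = 0$ with value $\varphi$. The kernel of
\[ \ell_\ep^j : B_t \longrightarrow B_\tau/f_\ep B_{\tau-r} \]
is $\{u \in B_t \mid \varphi_\ep u \in B_{\tau-r}\}$, so for general $\ep$ the rank of this map is at least $\rank \Phi$. The map factors through $B_t/f_\ep B_{t-r}$. Thus the forms $F, f_\ep, \ell_\ep$ give a map of maximal rank, which completes the proof.
\end{proof}

For a power series $P$, let $[P]$ be the series obtained by deleting the first term with a nonpositive coefficient and all later terms.

\begin{cor} \label{froberg}
Under the same hypotheses, the quotient of $R$ by $d+1$ general forms of degree $r$ has Hilbert series $[(1-q^r)^{d+1}H_R(q)]$.
\end{cor}

\begin{proof}
By the case $j = 1$ of the theorem, the quotient has dimension $\max\{0, \dim A_t - \dim A_{t-r}\}$ in degree $t$. Since it is standard graded, once it vanishes in some degree it vanishes in all higher degrees.
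\end{proof}

\begin{thm} \label{SLP}
Let $R$ be a Cohen-Macaulay standard graded domain of dimension $d$. Then $R^{(r)}$ has the strong Lefschetz property for all $r \ge c_d(\reg R+1)$.
\end{thm}

\begin{proof}
Take $t = ir$ in Theorem \ref{rank}.
\end{proof}

\begin{cor}
Let $X$ be an integral projective Cohen-Macaulay scheme such that $H^i(X, \mathcal{O}_X) = 0$ for $0 < i < \dim X$, and let $L$ be an ample line bundle on $X$. Then the section ring of $L^m$ has the strong Lefschetz property for all sufficiently divisible $m$.
\end{cor}

\begin{proof}
By Serre's vanishing and duality theorems, the section ring of $L^{m_0}$ is a Cohen-Macaulay standard graded domain for $m_0 \gg 0$. Apply Theorem \ref{SLP} to this ring.
\end{proof}

\begin{remark} \label{necessary}
Irreducibility cannot be dropped, whichever system of parameters is used. Let $g \in k[x_0, \ldots, x_3]$ be an irreducible quintic lying in $(x_0,x_1)$, and let
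\[ R = k[x_0, \ldots, x_4]/\big((g,x_4) \cap (x_0,x_1)\big). \]
This is the coordinate ring of the union of a quintic surface and a plane which meet along a line. The exact sequence
\[ 0 \rightarrow k[x_2,x_3,x_4](-1) \stackrel{x_4}{\longrightarrow} R \longrightarrow k[x_0, \ldots, x_3]/(g) \rightarrow 0 \]
shows that $R$ is Cohen-Macaulay of dimension 3. Let $r \ge 2$. Reducing modulo any system of parameters in $R_r$, we get an exact sequence $0 \rightarrow A' \rightarrow A \rightarrow A'' \rightarrow 0$, where
\[ \dim A'_r - \dim A'_{2r} = r > 0, \qquad \dim A''_{2r} - \dim A''_r = 5r-9 > 0. \]
So no $\ell \in R_r$ gives an injective or a surjective map $A_r \rightarrow A_{2r}$. In particular, the conclusions of Theorem \ref{SLP} and Corollary \ref{froberg} both fail.
\end{remark}

\begin{remark}
If the $a$-invariant of $R$ is at most 0, then $\reg R \le d$, and the bound in Theorem \ref{SLP} depends only on the dimension. This is the case for the rings of normal lattice polytopes (\cite[Theorem 6.3.5]{bhe}) and for arithmetically Cohen-Macaulay Calabi-Yau varieties. We have made no attempt to optimize the constant (\ref{cd}), and we do not know whether the dependence on $\reg R$ is needed in general.
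\end{remark}

\end{document}
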